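\documentclass[twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{keylemma}[theorem]{Key-Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\HS}{{\mathcal{HS}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\def\bar{\overline}

\begin{document}

\title[The supersingular hyperelliptic locus]
{A sublinear bound for the supersingular hyperelliptic locus in
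characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the supersingular hyperelliptic curves of genus $g$ over
$\bar\F_2$ depend on at most $g\exp(-\sqrt{\log g})$ moduli once $g$ is
large. This replaces the bound $g-2$ of Scholten and Zhu by a sublinear one.

More generally, let $p$ be any prime, and let $\cS_d$ be the variety of monic
polynomials $f$ of degree $d$, with all exponents prime to $p$, for which the
curve $y^p-y=f(x)$ is supersingular. For every $c<\sqrt{2\log(p/(p-1))}$ we
show that $\dim\cS_d\leq d\exp(-c\sqrt{\log d})$ for all large $d$.

We also show that the least genus in which $\cS_d$ reaches dimension $r$ is a
superadditive function of $r$.
\end{abstract}

\maketitle

\section{Introduction}\label{section1}

Fix a prime $p$. Curves are smooth, projective and geometrically connected.
A curve of genus $g$ in characteristic $p$ is {\em supersingular} if all
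slopes of its Newton polygon are $1/2$. Equivalently, over an algebraically
closed field its Jacobian is isogenous to $E^g$, where $E$ is any
supersingular elliptic curve~\cite[Theorem~4.2]{Oort:74}. Curves of genus $0$
count as supersingular.

Call a nonzero polynomial {\em reduced} if all its exponents are prime to $p$.
For a reduced polynomial $f$ of degree $d$, let $C_f$ be the curve with affine
equation
$$y^p-y=f(x).$$
Its genus is $g=(p-1)(d-1)/2$. The monic reduced polynomials of degree $d$
form an affine space over $\bar\F_p$. Those for which $C_f$ is supersingular
form a closed subset $\cS_d$, by Grothendieck's specialization
theorem~\cite{Katz:79}. For an integer $r\geq0$ put
$$\gamma(r)=\min\{d-1\mid \dim\cS_d\geq r\}.$$
This is a nondecreasing function of $r$. It is finite, because van der Geer
and van der Vlugt~\cite{Geer:92} showed that all the curves
\begin{equation}\label{E:geer}
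y^p-y=xR(x),\qquad R\text{ an additive polynomial of degree at least }p,
\end{equation}
are supersingular. Our results rest on two inequalities for $\gamma$.

\begin{theorem}\label{MT:1}
\leavevmode
\begin{enumerate}
\item[(I)] For all integers $r,s\geq0$ one has
$\gamma(r+s)\geq\gamma(r)+\gamma(s)$.
\item[(II)] Let $a,K,r$ be positive integers. If $\dim\cS_d\geq a+Kr$, then
$$d-1\ \geq\ \frac{p}{p-1}\,\gamma(r)
\left(K-\frac{(p-1)(d-1)}{a}-\log_2a\right).$$
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{section4}. Under the hypothesis of (II), part (I)
already gives $d-1\geq K\gamma(r)$. The point of (II) is the additional factor
$p/(p-1)$, which can be gained repeatedly. This leads to the following bound.

\begin{theorem}\label{MT:2}
Let $0<c<\sqrt{2\log(p/(p-1))}$. For all sufficiently large $d$ prime to $p$,
$$\dim\cS_d\ \leq\ d\,\exp\bigl(-c\sqrt{\log d}\,\bigr).$$
\end{theorem}

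Now let $p=2$, and let $\HS_g$ be the locus of Jacobians of supersingular
hyperelliptic curves of genus $g$ over $\bar\F_2$. All these curves have the
form $C_f$ with $f\in\cS_{2g+1}$ (see~\cite[Proposition~4.1]{SZ:1}). The
problem of finding the dimension in which the supersingular locus meets the
Torelli locus, or its hyperelliptic part, goes back to Oort
(see~\cite{Oort:91} and~\cite[Appendix, A.11]{Li-Oort:98}), who showed that
$\HS_3$ is empty. The curves~(\ref{E:geer}) give $\dim\HS_{2^n}\geq n$
(see~\cite{Geer:95}). Scholten and Zhu~\cite{SZ:1} computed the generic first
slope of hyperelliptic curves of $2$-rank zero. They deduced that
$\HS_{2^n-1}$ is empty for $n\geq2$ and that $\dim\HS_g\leq g-2$ for $g\geq3$.
In~\cite{SZ:2} they determined $\HS_g$ for $g\leq8$.

Blache~\cite{Blache:15} carried the computation of first slopes further, which
yields a few more equations for $\HS_g$. Elkin and Pries~\cite{EP} showed that
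all hyperelliptic curves of genus $g$ and $2$-rank zero have the same
Ekedahl--Oort type, so that invariant cannot separate the supersingular ones
from the others. Families in which prescribed coefficients of $f$ vary freely
have been studied through digit sums and finite monodromy groups, for instance
in~\cite{Blache:08} and~\cite{KT}. A component of $\cS_d$, however, need not be
linear. Urbanik and Yang~\cite{UY} have recently restricted the
positive-dimensional families of supersingular curves when $g$ is fixed and $p$
is large. For $p=2$ and growing $g$ we know of no earlier bound of the form
$\dim\HS_g=o(g)$.

\begin{theorem}\label{MT:3}
For all sufficiently large $g$ one has
$$\dim\HS_g\ \leq\ g\,\exp\bigl(-\sqrt{\log g}\,\bigr).$$
In particular, $\dim\HS_g=O(g/(\log g)^A)$ for every $A$.
\end{theorem}

Section~\ref{section5} derives Theorems~\ref{MT:2} and~\ref{MT:3} from
Theorem~\ref{MT:1}. We do not expect these bounds to be sharp. The largest
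families known to us have $O(\log g)$ moduli, and we have not been able to
close this gap.

The proof computes no slopes. We degenerate a large supersingular family so
that $K$ supersingular tails, each with at least $r$ moduli, are attached to a
central rational component at generic points. A supersingular curve has many
maps to $E$, and in a suitable sense most of them contract a given tail. The
differential of such a map, if it is large enough, must vanish to high order at
the point of attachment. A regular differential has too few zeros to do this at
all the tails, unless the genus is considerably larger than the tails alone
require.

\section{Tails}\label{section2}

In this section and the next, $L$ is a complete discretely valued field of
characteristic $p$, with valuation ring $\OO$ and algebraically closed residue
field $\kappa$. We replace $L$ by a finite extension whenever convenient. A bar
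denotes reduction to $\kappa$. For a polynomial $h$ over $L$, let $\|h\|$ be
the largest absolute value of its coefficients.

We use the following standard facts on models. Let $C$ be a curve of genus $g$
over $L$ with a rational point. Let $\cU$ be a normal flat affine $\OO$-scheme
of finite type whose generic fibre is a dense open subset of $C$. Then $\cU$ is
open in a normal projective model $\cX$ of $C$, and by Lipman's theorem every
projective model is dominated by a regular one. For a regular projective model
$\cY$, the group $\Pic^0(\cY_\kappa)$ is the identity component of the special
fibre of the N\'eron model of $\Jac(C)$. It surjects onto the product of the
Jacobians of the normalized components of $\cY_\kappa$
(see~\cite[9.5, Theorem~4, and 9.2]{BLR}). Two consequences are:
\begin{enumerate}
\item[(M1)] The geometric genera of the components of $\cY_\kappa$ add up to at
most $g$.
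\item[(M2)] If $\Jac(C)$ is isogenous over $L$ to $E^g$, with $E$ a
supersingular elliptic curve over $\F_p$, then the normalization of every
component of $\cY_\kappa$ is supersingular.
\end{enumerate}

Let $f\in L[x]$ be monic and reduced of degree $d$, and let $b\in L$. In
$f(x+b)$ discard the constant term, and replace monomials $cx^{pi}$ by
$c^{1/p}x^i$ as long as possible. The result is the unique reduced polynomial
$f_b$ such that $f(x+b)-f_b(x)$ has the form $h^p-h$ with $h$ a polynomial. It
is monic of degree $d$, and $C_{f_b}\cong C_f$. Choose $\lambda\in L^*$ such
that $f_b(\lambda x)$ lies in $\OO[x]$ and has monic reduction. We call this
reduction the {\em tail} of $f$ at $b$. It is a monic reduced polynomial over
$\kappa$, unique up to multiplying $x$ by a root of unity. Since $f_b$ is
monic, $|\lambda|\leq1$.

Next fix $T\in L$ with $|T|>1$. Choose $\sigma\in L$ with
$|\sigma|^p=\|f(TX)\|$, and put
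\begin{equation}\label{E:scale}
x=TX,\qquad y=\sigma Y,\qquad F(X)=\sigma^{-p}f(TX).
\end{equation}
Since $f$ is monic, $|\sigma|>1$. The polynomial $\bar F$ is reduced, so its
derivative $\bar F'$ is nonzero, of degree at most $d-1$.

\begin{lemma}\label{L:tail}
Let $\beta\in\OO$, and let $\tau$ be the tail of $f$ at $b=\beta T$, of degree
$\delta$.
\begin{enumerate}
\item[a)] The polynomial $\bar F'$ is divisible by $(X-\bar\beta)^{\delta-1}$.
\item[b)] If $C_f$ is supersingular, then so is $C_\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) The coefficients of $f(TX+b)=\sigma^pF(X+\beta)$ have absolute value at most
$|\sigma|^p$. The replacements that lead to $f_b$ commute with the substitution
$x=TX$. They produce monomials in $X$ whose coefficients have absolute value at
most $|\sigma|$, which is less than $|\sigma|^p$. Therefore
$\sigma^{-p}f_b(TX)$ lies in $\OO[X]$, and its reduction is obtained from
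$\bar F(X+\bar\beta)$ by deleting the terms with exponent divisible by $p$. The
derivative of this reduction is $\bar F'(X+\bar\beta)$.

Write $f_b=\sum c_ix^i$. We have $|c_i\lambda^i|\leq1=|c_\delta\lambda^\delta|$
and $|T/\lambda|>1$. So for $i<\delta$,
$$|c_iT^i|\leq|T/\lambda|^i<|T/\lambda|^\delta=|c_\delta T^\delta|
\leq|\sigma|^p.$$
Hence the reduction of $\sigma^{-p}f_b(TX)$ is divisible by $X^\delta$, and its
derivative is divisible by $X^{\delta-1}$.

b) The equation $y^p-y=f_b(\lambda x)$ defines a smooth affine $\OO$-scheme
$\cU$. Its generic fibre is open in $C_f$ and its special fibre is open in
$C_\tau$. Now apply (M2) to a regular model dominating $\cX\supset\cU$.
\end{proof}

The next proposition says that the moduli of a family can be distributed at
will among tails at prescribed places. The intersection argument in its proof
is the one underlying Chambert-Loir's non-archimedean Monge--Amp\`ere
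measures~\cite{CL}. By the transcendence degree of a polynomial over a field we
mean that of the extension generated by its coefficients.

\begin{proposition}\label{P:tails}
Let $k$ be an algebraically closed field of characteristic $p$, let $T$ be an
indeterminate, and let $b_1,\ldots,b_K\in k(T)$. Let $L_0$ be a finitely
generated extension of $k(T)$. Let $f\in L_0[x]$ be monic and reduced, of
transcendence degree $m=r_1+\cdots+r_K$ over $k(T)$, where the $r_j$ are
nonnegative integers. Then $L_0$ embeds in a field $L$ as above, with
$|k^*|=1$ and $|T|>1$, such that for each $j$ the tail of $f$ at $b_j$ has
transcendence degree at least $r_j$ over $k$.
\end{proposition}

\begin{proof}
Let $d=\deg f$ and write $f_{b_j}=\sum_ic_{ji}x^i$, where $i$ runs over the
positive integers at most $d$ that are prime to $p$. After a finite extension
we may assume that all $c_{ji}$ lie in $L_0$. Since $c_{jd}=1$, the homogeneous
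coordinates
$$P_j=\bigl(c_{ji}^{\,d!/i}\bigr)_i$$
define a point of a projective space $\PP^N$ over $L_0$. One recovers $f$ from
$f_{b_j}$ by the same procedure, applied with $-b_j$. So the coefficients of
$f$ and those of $f_{b_j}$ have the same algebraic closure over $k(T)$. It
follows that each $P_j$, as well as the point $P=(P_1,\ldots,P_K)$, has
transcendence degree $m$ over $k(T)$.

Let $\OO_0$ be the localization of $k[1/T]$ at $1/T=0$, and let $\cV$ be the
closure of $P$ in $(\PP^N)^K$ over $\OO_0$. It is integral, flat and projective
over $\OO_0$. Its generic fibre $V$ has dimension $m$, and all $K$ projections
are quasi-finite on some dense open subset $V^0\subset V$. Let $H_j$ be the
hyperplane class of the $j$-th factor. We claim that
\begin{equation}\label{E:positive}
H_1^{r_1}\cdots H_K^{r_K}\cdot V>0.
\end{equation}
Indeed, if an integral closed subscheme of $V$ has positive dimension and meets
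$V^0$, then a general hyperplane of any one factor cuts it in an effective
divisor which again meets $V^0$. Apply this $m$ times, each time keeping a
component that meets $V^0$. The discarded components contribute nonnegatively,
because the $H_j$ are nef. This gives~(\ref{E:positive}).

Intersection numbers are constant in flat families. Hence some irreducible
component $Z$ of the special fibre of $\cV$ satisfies
$H_1^{r_1}\cdots H_K^{r_K}\cdot Z>0$. In particular, for every $j$ the image
$Z_j$ of $Z$ in the $j$-th factor has dimension at least $r_j$.

The local ring of $\cV$ at the generic point of $Z$ is dominated by a discrete
valuation ring of $L_0$ (see~\cite[7.1.7]{EGA}). Complete $L_0$ for this
valuation and extend the residue field to its algebraic closure. This gives
$L$, with $|k^*|=1$ and $|T|>1$. The reduction of $P_j$ lies over the generic
point of $Z_j$. If $\lambda$ is the scalar that defines the tail at $b_j$, then
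$P_j=((\lambda^ic_{ji})^{d!/i})_i$. Thus the reduction of $P_j$ has homogeneous
coordinates that are powers of the coefficients of the tail. So the tail has
transcendence degree at least $\dim Z_j\geq r_j$ over $k$.
\end{proof}

\section{Zeros of differentials}\label{section3}

Fix a supersingular elliptic curve $E$ over $\F_p$ whose Frobenius endomorphism
$\pi$ satisfies $\pi^2=-p$, and a nonzero invariant differential $\eta$ on $E$.
If $M$ is a $\Z[\pi]$-module which is free of finite rank $n$ over $\Z$, then
\begin{equation}\label{E:index}
\dim_{\F_p}M/\pi M=n/2.
\end{equation}

Let $C_f$ be supersingular of genus $g$ over an algebraically closed field, and
let $\infty$ be its point at infinity. The morphisms $\phi:C_f\to E$ with
$\phi(\infty)=0$ form a $\Z[\pi]$-module $\Lambda=\Hom(\Jac(C_f),E)$, which is
free of rank $4g$ over $\Z$. The map $\phi\mapsto\phi^*\eta$ is additive. We
have $\phi^*\eta=0$ exactly when $\phi$ is constant or inseparable, that is,
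when $\phi\in\pi\Lambda$. By~(\ref{E:index}),
$$D=\{\phi^*\eta\mid\phi\in\Lambda\}$$
is an $\F_p$-vector space of dimension $2g$.

The divisor of $dx$ is $(2g-2)\infty$. The monomials $x^iy^l$ with $0\leq l<p$
have distinct pole orders $pi+dl$ at $\infty$. So every regular differential is
uniquely of the form
\begin{equation}\label{E:forms}
\omega=w(x,y)\,dx,\qquad
w=\sum_{0\leq l<p,\ pi+dl\leq2g-2}w_{il}\,x^iy^l.
\end{equation}
If $\omega\neq0$, its {\em leading coefficient} is the nonzero $w_{il}$ for
which $pi+dl$ is largest.

Now let $f\in L[x]$ be monic and reduced, with $C_f$ supersingular and with all
elements of $\Lambda$ defined over $L$. In the coordinates~(\ref{E:scale}) we
have
$$\omega=W_\omega\,dX,\qquad W_\omega(X,Y)=T\,w(TX,\sigma Y)\in L[X,Y].$$

\begin{lemma}\label{L:vanish}
Let $n\geq0$, and let $\beta_1,\ldots,\beta_K$ be distinct elements of $\kappa$
such that each $(X-\beta_j)^n$ divides $\bar F'$. There are $\F_p$-subspaces
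$D_1,\ldots,D_K$ of $D$, whose codimensions add up to at most $2g$, with the
following property. If $\omega\in D_j$ satisfies $\|W_\omega\|>1$, and if
$\mu\in L$ satisfies $\|\mu W_\omega\|=1$, then $\bar{\mu W_\omega}$ is
divisible by $(X-\beta_j)^n$ in $\kappa[X,Y]$.
\end{lemma}

\begin{proof}
Consider the model $\cU=\Spec B$ of $C_f-\{\infty\}$ given by
$$B=\OO[X,Y]/\bigl(Y^p-\sigma^{1-p}Y-F(X)\bigr).$$
The ring $B$ is free over $\OO[X]$ with basis $1,Y,\ldots,Y^{p-1}$. The generic
fibre of $\cU$ is smooth. The special fibre $Y^p=\bar F(X)$ is a reduced
scheme, because $\bar F'\neq0$. Hence $\cU$ is normal. The special fibre has
exactly one point $Q_j$ with $X=\beta_j$.

Let $\cX\supset\cU$ be a normal projective model. Choose a regular projective
model $\cY\to\cX$ on which finitely many generators of $\Lambda$ extend to
morphisms to $E_\OO$. Then all elements of $\Lambda$ extend. The fibre $\cY_j$
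of $\cY\to\cX$ over $Q_j$ is connected, and it is either a point or a union of
components of $\cY_\kappa$. Let $g_j$ be the sum of the geometric genera of
these components. The $\cY_j$ are disjoint, so $\sum g_j\leq g$ by (M1).

Restricting morphisms, and ignoring translations, gives a $\Z[\pi]$-linear map
$$\Lambda\longrightarrow\prod_{C}\Hom(\Jac(C),E_\kappa),$$
where $C$ runs over the normalizations of the curves in $\cY_j$. The target is
free over $\Z$ of rank at most $4g_j$. Let $\Lambda_j$ be the kernel, and let
$D_j$ be its image in $D$. Applying~(\ref{E:index}) to $\Lambda/\Lambda_j$
shows that $D_j$ has codimension at most $2g_j$.

Let $\phi\in\Lambda_j$ and $\omega=\phi^*\eta$. The morphism $\phi$ maps the
connected fibre $\cY_j$ to a single point. Since $\cY\to\cX$ is proper and
birational and $\cX$ is normal, $\phi$ descends to a morphism on a
neighbourhood of $Q_j$ in $\cU$. Hence $\omega=u\,dX+v\,dY$ with $u,v$ in the
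local ring $R$ of $\cU$ at $Q_j$. On the generic fibre
$dY=-\sigma^{p-1}F'\,dX$, so
$$\mu W_\omega-\mu u=-\mu\sigma^{p-1}v\,F'.$$
By hypothesis $|\mu|<1$, and the left side lies in $R$.

The ring $\OO[X]/(F')$ has no $\OO$-torsion, by Gauss's lemma. The same is then
true of $B/F'B$, which is free over it, and of the localization $R/F'R$.
Therefore $\mu W_\omega-\mu u\in F'R$. As $\bar\mu=0$, we obtain
$$\bar{\mu W_\omega}\in\bar F'\cdot(R\otimes_\OO\kappa).$$
Because $Q_j$ is the only point over $\beta_j$, the ring $R\otimes_\OO\kappa$
is free over $\kappa[X]_{(X-\beta_j)}$ with basis $1,Y,\ldots,Y^{p-1}$. So the
coefficient of each $Y^l$ in $\bar{\mu W_\omega}$ is divisible by
$(X-\beta_j)^n$.
\end{proof}

In our application the size condition of Lemma~\ref{L:vanish} holds only on a
small subspace of $D$. That subspace meets each $D_j$, on average, in a large
subspace, but it may meet their intersection in zero. The following lemma shows
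that the degree must be large nevertheless, provided the $\beta_j$ are generic.
Its induction is modelled on the usual proof of the edge-isoperimetric
inequality for the discrete cube.

\begin{keylemma}\label{keylemma}
Let $k_0\subset\Omega$ be fields, and let $\beta_1,\ldots,\beta_K\in\Omega$ be
algebraically independent over $k_0$. Let $\Xi\subset\Omega[X]$ be a
$k_0$-vector space of finite dimension $a\geq1$, consisting of polynomials of
degree at most $N$. Let $n\geq0$, and let $c_j$ be the codimension in $\Xi$ of
the subspace $\Xi_j$ of elements divisible by $(X-\beta_j)^n$. Then
$$N\ \geq\ n\left(K-\frac{c_1+\cdots+c_K}{a}-\log_2a\right).$$
\end{keylemma}

\begin{proof}
The coefficients of the elements of $\Xi$ span a vector space of some finite
dimension $s$ over $k_0(\beta_1,\ldots,\beta_K)$. Choose a basis of it and
clear denominators. This identifies $\Xi$ with a $k_0$-subspace of
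$$k_0[\beta_1,\ldots,\beta_K,X]^s.$$
The identification preserves degrees in $X$. It also preserves divisibility by
the monic polynomials $(X-\beta_j)^n$, where a vector is called divisible if
all its entries are.

For a finite-dimensional subspace $\Gamma$ of such a module, let
$\Gamma_{\leq t}$ be the subspace of elements of degree at most $t$ in $X$. It
is zero for $t<0$. Put
$$S(\Gamma)=\sum_{t\geq0}\bigl(\dim\Gamma-\dim\Gamma_{\leq t}\bigr).$$
Since $S(\Xi)\leq aN$, it suffices to prove
\begin{equation}\label{E:entropy}
S(\Xi)\ \geq\ n\Bigl(Ka-\sum_{j=1}^Kc_j-a\log_2a\Bigr).
\end{equation}
We use induction on $K$, with the convention $0\log_20=0$. For $K=0$ there is
nothing to prove.

Let $K\geq1$ and $\beta=\beta_K$. For $e\geq0$ let $\Xi^e$ be the subspace of
$\Xi$ of elements of degree at most $e$ in $\beta$. Let $\ell_e$ be the linear
map that takes the coefficient of $\beta^e$. Put
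$$\Gamma^e=\ell_e(\Xi^e)\subset k_0[\beta_1,\ldots,\beta_{K-1},X]^s,
\qquad a_e=\dim\Gamma^e.$$
For every subspace $\Xi'\subset\Xi$ we have
\begin{equation}\label{E:graded}
\dim\Xi'=\sum_e\dim\ell_e(\Xi'\cap\Xi^e).
\end{equation}
In particular $\sum a_e=a$. For $j<K$ the maps $\ell_e$ preserve divisibility
by $(X-\beta_j)^n$. So by~(\ref{E:graded}) with $\Xi'=\Xi_j$, the codimensions
of the corresponding subspaces of the $\Gamma^e$ add up to at most $c_j$.

Choose $e_0$ with $a_{e_0}$ maximal. Every other $a_e$ is at most $a/2$, so
$$\sum_ea_e\log_2a_e\leq a\log_2a-(a-a_{e_0}).$$
Summing the induction hypothesis over all $e$ now gives
\begin{equation}\label{E:sum}
\sum_eS(\Gamma^e)\ \geq\
n\Bigl((K-1)a-\sum_{j<K}c_j-a\log_2a+a-a_{e_0}\Bigr).
\end{equation}
By~(\ref{E:graded}) with $\Xi'=\Xi_{\leq t}$, we have
$$S(\Xi)-\sum_eS(\Gamma^e)=\sum_e\Delta_e,\qquad
\Delta_e=\sum_{t\geq0}
\bigl(\dim\Gamma^e_{\leq t}-\dim\ell_e(\Xi^e_{\leq t})\bigr).$$
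Each $\Delta_e$ is nonnegative, since
$\ell_e(\Xi^e_{\leq t})\subset\Gamma^e_{\leq t}$. In view of~(\ref{E:sum}), the
inequality~(\ref{E:entropy}) will follow from the case $e=e_0$ of
\begin{equation}\label{E:drop}
\Delta_e\geq n(a_e-c_K).
\end{equation}

To prove~(\ref{E:drop}), let $\xi\in\Xi^e_{\leq t}\cap\Xi_K$ and write
$\xi=(X-\beta)^n\xi'$. Then $\xi'$ has degree at most $e-n$ in $\beta$ and at
most $t-n$ in $X$. Up to sign, $\ell_e(\xi)$ is the coefficient of
$\beta^{e-n}$ in $\xi'$, so it lies in $\Gamma^e_{\leq t-n}$. Thus $\ell_e$
maps the subspace
$$\Xi^e_{\leq t-n}+(\Xi^e_{\leq t}\cap\Xi_K)$$
into $\Gamma^e_{\leq t-n}$. The codimension of this subspace in
$\Xi^e_{\leq t}$ is $\rho_t-\rho_{t-n}$, where $\rho_t$ denotes the dimension
of the image of $\Xi^e_{\leq t}$ in $\Xi/\Xi_K$. Consequently
$$\dim\Gamma^e_{\leq t}-\dim\ell_e(\Xi^e_{\leq t})\ \geq\
\bigl(\dim\Gamma^e_{\leq t}-\dim\Gamma^e_{\leq t-n}\bigr)
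-(\rho_t-\rho_{t-n}).$$
Sum over $t\geq0$. Both terms on the right telescope. The first contributes
$na_e$, and the second contributes at most $nc_K$. This gives~(\ref{E:drop}).
\end{proof}

\section{Proof of Theorem~\ref{MT:1}}\label{section4}

Both parts use the following consequence of Lemma~\ref{L:tail}. Suppose that
$C_f$ is supersingular over $L$, that $\beta\in\OO$, and that the tail of $f$
at $\beta T$ has degree $\delta$ and transcendence degree at least $r$ over
$\F_p$. By part b) the tail is a point of $\cS_\delta$, so
$\dim\cS_\delta\geq r$ and $\delta-1\geq\gamma(r)$. By part a),
\begin{equation}\label{E:divide}
(X-\bar\beta)^{\gamma(r)}\ \text{ divides }\ \bar F'.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{MT:1}]
(I) Let $d-1=\gamma(r+s)$. Let $f$ be the generic point of a component of
$\cS_d$ of dimension $r_1+r_2$, with $r_1\geq r$ and $r_2\geq s$. Take
$k=\bar\F_p$, and let $T$ be transcendental over the function field of this
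component. Apply Proposition~\ref{P:tails} with $b_1=0$ and $b_2=T$.
By~(\ref{E:divide}), the nonzero polynomial $\bar F'$ is divisible by
$X^{\gamma(r)}(X-1)^{\gamma(s)}$. Its degree is at most $d-1$, which gives (I).

(II) Let $f$ be the generic point of a component of $\cS_d$ of dimension
$m\geq a+Kr$, and let $\Omega_0$ be an algebraic closure of the function field
of this component. Let $\Lambda$ and $D$ be as in Section~\ref{section3}, for
$C_f$ over $\Omega_0$. Since $a\leq m\leq d-1\leq2g$, we can choose an
$\F_p$-subspace $D_0\subset D$ of dimension $a$.

{\em Step 1: the constant field.}
Filter $D_0$ by the pole order at $\infty$ of the function $w$
in~(\ref{E:forms}). For a given pole order, the leading coefficients that
occur, together with $0$, form an $\F_p$-vector space isomorphic to the
corresponding graded piece. Hence the leading coefficients of all nonzero
elements of $D_0$ generate a field of transcendence degree at most $a$ over
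$\F_p$. Let $k_1\subset\Omega_0$ be its algebraic closure.

Let $\beta_1,\ldots,\beta_K,T$ be independent indeterminates over $\Omega_0$.
Inside an algebraic closure of $\Omega_0(\beta_1,\ldots,\beta_K,T)$, let $k$ be
the algebraic closure of $k_1(\beta_1,\ldots,\beta_K)$. The transcendence
degree of $f$ over $k(T)$ equals its transcendence degree over $k_1$. This is
at least $m-a\geq Kr$, so we can write it as $r_1+\cdots+r_K$ with all
$r_j\geq r$.

{\em Step 2: the degeneration.}
Let $L_0$ be a finitely generated extension of $k(T)$, in the same algebraic
closure, over which $f$ and all elements of $\Lambda$ are defined. Apply
Proposition~\ref{P:tails} with $b_j=\beta_jT$ to obtain $L$. The field $k$
embeds in $\kappa$, so we may regard the $\beta_j$ as elements of $\kappa$,
algebraically independent over $\F_p$. Put $n=\gamma(r)$. By~(\ref{E:divide}),
each $(X-\beta_j)^n$ divides $\bar F'$. Let $D_1,\ldots,D_K$ be the subspaces
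provided by Lemma~\ref{L:vanish}.

Let $\omega\in D_0$ be nonzero, with leading coefficient $w_{il}$. Then
$w_{il}\in k^*$, so $|w_{il}|=1$. One of the coefficients of $W_\omega$ is
$w_{il}T^{i+1}\sigma^l$. Hence
\begin{equation}\label{E:large}
\|W_\omega\|>1\qquad\text{for all nonzero }\omega\in D_0.
\end{equation}

{\em Step 3: the leading terms.}
Let $\nu_1<\cdots<\nu_h$ be the values of $\|W_\omega\|$ on $D_0-\{0\}$. For
$1\leq t\leq h$ choose $\mu_t\in L$ with $|\mu_t|=1/\nu_t$, and put
$$D^{(t)}=\{\omega\in D_0\mid\|W_\omega\|\leq\nu_t\},\qquad D^{(0)}=0.$$
The map $q_t:D^{(t)}\to\kappa[X,Y]$ given by
$\omega\mapsto\bar{\mu_tW_\omega}$ is $\F_p$-linear with kernel $D^{(t-1)}$.
With a further indeterminate $Z$, put
$$\Xi=\bigoplus_{t=1}^hZ^t\,q_t(D^{(t)})\ \subset\ \kappa(Y,Z)[X].$$
This is an $\F_p$-vector space of dimension $a$. By~(\ref{E:forms}), its
elements have degree at most $(2g-2)/p$ in $X$.

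The subspace $\bigoplus_tZ^tq_t(D^{(t)}\cap D_j)$ of $\Xi$ has the same
dimension as $D_0\cap D_j$. By~(\ref{E:large}) and Lemma~\ref{L:vanish}, all
its elements are divisible by $(X-\beta_j)^n$. So the codimension $c_j$ of
Key-Lemma~\ref{keylemma} is at most the codimension of $D_j$ in $D$, and
$c_1+\cdots+c_K\leq2g$. The Key-Lemma, with $k_0=\F_p$ and
$\Omega=\kappa(Y,Z)$, now gives
$$\frac{2g}{p}\ \geq\ \gamma(r)\left(K-\frac{2g}{a}-\log_2a\right).$$
Substituting $2g=(p-1)(d-1)$ gives (II).
\end{proof}

\section{Moduli of supersingular curves}\label{section5}

It remains to iterate Theorem~\ref{MT:1}.

\begin{proof}[Proof of Theorem~\ref{MT:2}]
Choose an integer $M\geq2$ so large that
$$\theta=\frac{p}{p-1}\cdot\frac{M-1}{M+1}$$
satisfies $2\log\theta>c^2$. In particular $\theta>1$. For a constant $A\geq1$
define
$$u_n=\lceil A\theta^n\rceil,\qquad r_0=1,\qquad r_{n+1}=(M+1)u_nr_n.$$
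Then
\begin{equation}\label{E:growth}
\log r_{n+1}\ \leq\ (n+1)\log\bigl(2A(M+1)\bigr)+\frac{n(n+1)}2\log\theta.
\end{equation}
Since $(n+1)^2=O(\theta^n)$, we can fix $A$ so large that
\begin{equation}\label{E:choice}
u_n\ \geq\ p(M+1)\theta^n+\log_2r_{n+1}\qquad\text{for all }n\geq0.
\end{equation}

We claim that $\gamma(r_n)\geq\theta^nr_n$ for all $n$. This holds for $n=0$,
because $\cS_1$ is a point. Assume that it holds for $n$. Let
$d-1=\gamma(r_{n+1})$, and suppose that $d-1<\theta^{n+1}r_{n+1}$. We apply
Theorem~\ref{MT:1}~(II) with
$$r=r_n,\qquad a=u_nr_n,\qquad K=Mu_n,$$
so that $a+Kr=r_{n+1}$. Since $(p-1)\theta\leq p$, the
inequality~(\ref{E:choice}) gives
$$\frac{(p-1)(d-1)}{a}+\log_2a\ \leq\
p(M+1)\theta^n+\log_2r_{n+1}\ \leq\ u_n.$$
Therefore
$$d-1\ \geq\ \frac{p}{p-1}\,\theta^nr_n\,(M-1)u_n=\theta^{n+1}r_{n+1}.$$
This contradiction proves the claim.

Now let $d$ be arbitrary with $m=\dim\cS_d\geq1$, and choose $n$ with
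$r_n\leq m<r_{n+1}$. By Theorem~\ref{MT:1}~(I),
$$d>\gamma(m)\geq\lfloor m/r_n\rfloor\,\gamma(r_n)\geq\tfrac12\theta^nm.$$
By~(\ref{E:growth}) we have $n\log\theta\geq\sqrt{2\log\theta\,\log m}-O(1)$,
with a constant depending only on $p$ and $c$. Hence
\begin{equation}\label{E:final}
\log(d/m)\ \geq\ \sqrt{2\log\theta\,\log m}-O(1).
\end{equation}
Suppose that $m>d\exp(-c\sqrt{\log d})$ for arbitrarily large $d$. For these
$d$ we have $\log m\sim\log d$, while the left side of~(\ref{E:final}) is less
than $c\sqrt{\log d}$. This contradicts $2\log\theta>c^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT:3}]
The map $f\mapsto\Jac(C_f)$ sends $\cS_{2g+1}$ onto $\HS_g$, so
$\dim\HS_g\leq\dim\cS_{2g+1}$. Since $\sqrt{2\log2}>1.17$, Theorem~\ref{MT:2}
applies with $p=2$ and $c=1.1$. For large $g$ we have
$(2g+1)\exp(-1.1\sqrt{\log(2g+1)})\leq g\exp(-\sqrt{\log g})$.
\end{proof}

\begin{remark}
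Theorem~\ref{MT:1}~(I) turns a classification in small genus into a bound for
every genus. Let $p=2$ and $g\geq2$. The fibres of $\cS_{2g+1}\to\HS_g$ are
finite unions of sets $\{f_b\mid b\in\bar\F_2\}$, and these are one-dimensional
because $C_f$ has only finitely many automorphisms. So
$\dim\cS_{2g+1}=\dim\HS_g+1$ whenever $\HS_g$ is nonempty. According
to~\cite{SZ:1,SZ:2}, the loci $\HS_3$ and $\HS_7$ are empty, and the curves in
each of $\HS_4$, $\HS_5$ and $\HS_6$ have a normal form with two parameters.
Thus $\gamma(1)=2$, $\gamma(2)=4$, $\gamma(3)\geq8$ and $\gamma(4)\geq16$.
Superadditivity gives $\gamma(m)\geq4m-4$ for all $m$. Hence
$\dim\HS_g\leq g/2$ for every $g\geq2$, with equality for $g=2$ and $g=4$.
\end{remark}

\begin{remark}
The main loss in the argument occurs in Step~1 of Section~\ref{section4}. We
give up $a$ moduli to secure~(\ref{E:large}) on a space of dimension $a$, so
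$a$ cannot exceed $\dim\cS_d$. The number of tails in Theorem~\ref{MT:1}~(II)
must then be at least of the order of $d/\dim\cS_d$. For this reason the method
as it stands does not save a power of $d$.
\end{remark}

\end{document}
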